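# Asymptotically optimal bounds for spanning bipartite connectivity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $1\le k\le n/2$, let $f(k,n)$ be the least $s$ such that every $s$-connected graph on $n$ vertices has a spanning bipartite $k$-connected subgraph. Trivially $f(k,n)\le n-1$. Thomassen [8] conjectured that $f(k,n)$ is bounded by a function of $k$. He observed that for edge-connectivity the value $2k-1$ suffices. Logarithms are to base 2.

**Previous results.**

- Delcourt and Ferber [3] proved $f(k,n)=O(k^3\log n)$.
- Yuster [9] proved $f(k,n)\le 22k^2\log n$. For large $n$ he also proved $f(\lfloor n^\alpha\rfloor,n)\le 9n^{(1+\alpha)/2}$ and $f(\lfloor cn\rfloor,n)\le30\sqrt c\,n$.
- Gutin, Hao and Zhou [4] proved $f(k,n)\le 6(k-1)\log\frac n{k-1}$ for $k\ge2$.
- Christoph, Hunter and Sudakov [2] proved $f(k,n)=O(k)$ for $k=\omega(\log n)$, with an unspecified constant.

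**New results.** Our main theorem determines $f(k,n)$ asymptotically throughout the linear regime, and in the polynomial regime for $\alpha>2/3$.

**Theorem 1.** For every $\varepsilon>0$, all sufficiently large $n$, and all $k$ with $n^{2/3}\log^2n\le k\le n/2$,
$$(2-\varepsilon)k\le f(k,n)\le(2+\varepsilon)k.$$

For every $k=\omega(\log n)$ we obtain the constant 4.

**Theorem 2.** For every $\varepsilon>0$ there is $C$ such that $f(k,n)\le(4+\varepsilon)k+C\log n$ for all $1\le k\le n/2$.

Some lower bound on $k$ is necessary in Theorem 1.

**Theorem 3.** If $k\ge9$ and $n\ge3k^22^k$, then $f(k,n)>\frac52k-13$.

Thus the edge-connectivity bound $2k-1$ fails for vertex-connectivity, even asymptotically. Thomassen's conjecture itself remains open: for fixed $k$, our upper bound is still logarithmic in $n$.

**Method.** A uniformly random bipartition cannot prove Theorem 1. If two large complete bipartite graphs are joined by a matching of size $s$, a random bipartition splits each into two pieces with about $s/4$ outgoing edges. We therefore first find a single forest that preserves connectivity across all relevant sparse cuts. We then colour small subtrees of this forest at random.

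The forest construction adapts the argument behind Mader's theorem on cycles of critical edges [6]. Cuts are encoded by the method of Kleitman and Winston [5]. Theorem 2 sharpens the thinning–sprinkling method of [2].

We use the theorems of Menger and König, Chernoff bounds, and McDiarmid's inequality [7]. The last says that if a function of independent variables changes by at most $c_j$ when the $j$th variable changes, then it falls at least $x$ below its mean with probability at most $\exp(-2x^2/\sum c_j^2)$.

## 2. The double cover

A *cut* of a graph is a partition $(A,S,B)$ of its vertices with $A,B\neq\emptyset$ and no edge between $A$ and $B$.

The *double cover* $\widetilde G$ of $G$ has vertex set $V(G)\times\{0,1\}$, with $(u,i)$ adjacent to $(v,1-i)$ whenever $uv\in E(G)$. Its vertices are called *lifts*. For a colouring $\chi:V(G)\to\{0,1\}$, let $H_\chi$ be the spanning subgraph formed by the bichromatic edges. The lifts $(v,\chi(v))$ are *live*. They induce a copy of $H_\chi$, which we identify with $H_\chi$.

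**Lemma 4.** If $G$ is $s$-connected and $\widetilde G$ is not, then $G$ has a spanning bipartite $\lceil s/2\rceil$-connected subgraph.

*Proof.* Take a set of fewer than $s$ lifts that disconnects $\widetilde G$. Let $M,Z_1,Z_2$ consist of the vertices having respectively 0, 1, 2 lifts in this set. Put $Z=Z_1\cup Z_2$ and $z_i=|Z_i|$, so that
$$z_1+2z_2<s.$$

The graph $G[M]$ is connected, and every vertex has a neighbour in $M$. Hence the double cover of $G[M]$ is disconnected, so $G[M]$ is bipartite. Moreover, no undeleted lift is adjacent to both components of that cover. Thus, in a proper 2-colouring of $G[M]$, each vertex of $Z_1$ sees only one colour in $M$.

Extend this colouring to $G$ so as to maximise the number of bichromatic edges, and let $H$ be the resulting bipartite graph. Every vertex of $Z$ has $H$-degree at least $s/2$. Let $P$ be the set of vertices of $Z_1$ coloured differently from their neighbours in $M$, and let $Q=Z_1\setminus P$.

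All edges of $G$ between $M$ and $M\cup P$ lie in $H$. Vertices of $Q$ have all their $H$-neighbours in $Z$. Adjacent vertices of $H$ have disjoint neighbourhoods and $|Z|<s$, so $Q$ is independent in $H$. Therefore
$$\text{every vertex of $Q$ has at least $s/2$ $H$-neighbours in }P\cup Z_2.\tag{1}$$

Suppose that $(A,S,B)$ is a cut of $H$ with $|S|<s/2$. If $A$ meets $M$ and $B$ meets $M\cup P$, then $S\cup Z_2\cup Q\cup(P\cap A)$ separates $M\cap A$ from $(M\cup P)\cap B$ in $G$. In that case
$$|S|+z_2+|Q\setminus S|+|P\cap A|\ge s.\tag{2}$$
Since $|Q\setminus S|+|P\cap A|\le z_1-|P\cap(B\cup S)|$, it then follows, using (1), that
$$|P\cap(B\cup S)|+z_2<s/2\qquad\text{and}\qquad B\cap Q=\emptyset.\tag{3}$$

If $M$ meets both $A$ and $B$, then (3) and its mirror image give $Q\subseteq S$. Adding (2) to its mirror image gives $2s\le2|S|+2z_2+z_1<2s$, a contradiction.

So we may assume $B\subseteq Z$. Every vertex of $B$ has $H$-degree greater than $|S|$, so $H[B]$ has an edge. Its ends have disjoint neighbourhoods in $B\cup S$, whence $|B|>s/2$. If $A\subseteq Z$ too, the same argument gives $|A|>s/2$, contradicting $|Z|<s$. Thus $A$ meets $M$.

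If $B$ meets $P$, then (3) gives $|B|<s/2$. Otherwise $B\subseteq Q\cup Z_2$, and $Q\ne\emptyset$ because $z_2<s/2$. By (1), $|P|+z_2\ge s/2$, so $|B|\le z_1-|P|+z_2<s/2$. Both cases are contradictions. ∎

## 3. One forest for many sparse edge sets

In Sections 3 and 4, fix $0<\eta<1/20$ and let $n$ be large. Implied constants may depend on $\eta$. Let $G=(V,E)$ be an $s$-connected graph on $n$ vertices, where $s\ge n^{2/3}\log^2n$. Put
$$m=n/s,\qquad b=\lfloor\eta s\rfloor,\qquad W=\lceil m\log^2n\rceil.$$
Then
$$m^2\le s/\log^6n,\tag{4}$$
and in particular $W=o(s)$.

**Lemma 5.** Let $\mathcal C$ be a family of $\exp(O(s/(m\log n)))$ subsets of $E$, each with $O(sW)$ edges and maximum degree at most $2W$. There is a forest $F\subseteq E$ such that $G-(C\setminus F)$ is $(s-4b)$-connected for every $C\in\mathcal C$.

*Proof.* Put
$$t=s-2b,\qquad r=s-3b,\qquad a=\lceil b^2/(4n)\rceil,\qquad q=\lceil2n/b\rceil=\Theta(m).$$
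For each vertex $v$, fix a set $N_v$ of exactly $s$ neighbours.

A *separation* of a graph on $V$ is a pair $(X,Y)$ with $X\cup Y=V$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. It is *large* if $|X|,|Y|\ge t$. Write $(X,Y)\le(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$. The *meet* $(X\cap X',Y\cup Y')$ and the *join* $(X\cup X',Y\cap Y')$ of two separations are separations. Their orders have the same sum as the two original orders.

Call a graph on $V$ *linked* if all its large separations have order at least $r$. The graph $G$ is linked.

We maintain disjoint sets $R,F\subseteq E$ such that $\Gamma=(V,R\cup F)$ is linked. The set $R$ grows by random choices, and $F$ shrinks until it is a forest.

**Step 1: initialisation.** Each vertex $v$ draws $W$ independent uniform elements of $N_v$. Let $R_0$ be the set of corresponding edges. With probability $1-o(1)$:

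> **(A)** The closed $R_0$-neighbourhood of every set of $a$ vertices has size at least $t$.

Indeed, expose the $aW$ draws of such a set in turn. Until $t$ vertices have been hit, each draw hits a new vertex with probability at least $\eta$. As $\eta aW\ge2s$, the failure probability is at most $e^{-\eta aW/8}=o(n^{-a})$. We abort if (A) fails.

Property (A) implies:

> **(B)** A family of large separations $(X_i,Y_i)$ of $(V,R_0)$, each of order less than $r$, with $|X_i\cap X_j|<t$ for $i\ne j$, has fewer than $q$ members.

To see this, note that the sets $X_i\setminus Y_i$ have size at least $b$. By (A), any two of them share at most $a-1\le b^2/(4n)$ vertices. So $q$ of them would cover at least $qb-\binom q2b^2/(4n)\ge\frac34qb>n$ vertices.

Start with $R=R_0$ and an inclusion-minimal $F$ for which $\Gamma$ is linked.

**Step 2: witnesses.** Consider any stage of the process. For $e=vp\in F$, a *$v$-witness for $e$* is a large separation $(X,Y)$ of $\Gamma-e$ of order less than $r$, with $v\in X\setminus Y$ and $p\in Y\setminus X$. Its reverse $(Y,X)$ is a $p$-witness. Since $\Gamma$ is linked, every large separation of $\Gamma-e$ of order less than $r$ is a $v$-witness or a $p$-witness.

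**Claim 1.** Let $(X,Y)$ and $(X',Y')$ be $v$-witnesses for $e=vp$ and $e'=vp'$. Suppose that one of the following holds:

1. $|X\cap X'|\ge t$ and $|Y\cap Y'|\ge t$;
2. $|X\cap X'|\ge t$ and $|X|+|X'|\le|Y|+|Y'|$;
3. $|Y\cap Y'|\ge t$ and $|Y|+|Y'|\le|X|+|X'|$.

Then $e=e'$, and the meet and join are $v$-witnesses for $e$.

*Proof.* The meet and join are separations of $\Gamma-e-e'$ with total order at most $2r-2$. Each becomes a separation of $\Gamma$ when $v$ is added to its second set. So whichever of them is large has order at least $r-1$.

Suppose that condition 2 holds but $|Y\cap Y'|<t$. The meet is large, so the join has order less than $r$. The closed $R_0$-neighbourhood of $I=V\setminus(X\cup X')$ lies in $Y\cap Y'$, so $|I|<a$ by (A). Hence
$$\begin{aligned}|X|+|X'|-|Y|-|Y'|&=(|X\cap X'|-|Y\cup Y'|)+(|X\cup X'|-|Y\cap Y'|)\\&\ge(t-n)+(n-r-2a)=b-2a>0,\end{aligned}$$
a contradiction. Thus condition 2 implies condition 1. Symmetrically, so does condition 3.

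Under condition 1, the meet and join are both large, so both have order $r-1$. If $e\ne e'$, then $p\in X'$ and $p'\in X$. The join is then a separation of $\Gamma$ itself, which is impossible. The claim follows. ∎

Call a witness $(X,Y)$ *light* if $|X|\le|Y|$. Let $c_v(e)$ be the number of $\le$-minimal light $v$-witnesses for $e$, and put $c(vp)=c_v(vp)+c_p(vp)$. By Claim 1, the first sets of two distinct minimal light $v$-witnesses share fewer than $t$ vertices, whether or not they belong to the same edge. So (B) gives
$$\sum_{e\in F,\ e\ni v}c_v(e)<q\qquad\text{for every }v.\tag{5}$$

Initially every edge of $F$ has a witness, by minimality. Fewer than $q$ edges at $v$ have a light $v$-witness. By condition 3 of Claim 1, and (B) applied to reversed separations, fewer than $q$ have a non-light one. Since $F$ only shrinks, at all times
$$\Delta(F)<2q.\tag{6}$$

**Step 3: clean edges.** Call $vp\in F$ *clean* if it has a $v$-witness $(X,Y)$ with $|N_v\setminus X|<b$ and $|N_p\setminus Y|<b$. This definition is symmetric in $v$ and $p$.

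**Claim 2.** The clean edges form a forest.

*Proof.* Suppose that $v_1,\dots,v_\ell$ is a cycle of clean edges. Let $(X_i,Y_i)$ be a $v_i$-witness showing that $v_iv_{i+1}$ is clean. Then $(X_i,Y_i)$ and $(Y_{i-1},X_{i-1})$ are $v_i$-witnesses for different edges, and $|X_i\cap Y_{i-1}|\ge s-2b=t$. By Claim 1,
$$|X_i|-|Y_i|>|X_{i-1}|-|Y_{i-1}|.$$
This cannot hold all the way around a cycle. ∎

**Claim 3.** Suppose that $e=vp\in F$ is not clean. There are $c(e)$ matchings of size $b$ between disjoint copies of $N_v$ and $N_p$ with the following property. If one pair $(x,y)$ is chosen from each matching, and all the corresponding edges $vx,py$ are added to $\Gamma-e$, then the resulting graph is linked.

*Proof.* Fix a minimal light $v$-witness $(X_0,Y_0)$ for $e$. Let $\mathcal I$ be the set of light $v$-witnesses for $e$ that are $\ge(X_0,Y_0)$. By Claim 1, $\mathcal I$ is closed under meets.

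Say that $(x,y)\in N_v\times N_p$ *blocks* $\mathcal I$ if no $(X,Y)\in\mathcal I$ has both $x\in X$ and $y\in Y$. For such a pair, adding $vx$ and $py$ destroys every separation in $\mathcal I$.

Suppose that the blocking pairs contain no matching of size $b$. By König's theorem there are $P\subseteq N_v$ and $P'\subseteq N_p$, each of size greater than $s-b$, with no blocking pair in $P\times P'$. For each $x\in P$, taking a meet over $y\in P'$ gives $(X_x,Y_x)\in\mathcal I$ with $x\in X_x$ and $P'\subseteq Y_x$.

All these witnesses have $X_0$ in their first set and $P'$ in their second, and $|X_0|,|P'|\ge t$. By repeated use of Claim 1, their join is a witness. It has $P$ in its first set and $P'$ in its second, so $e$ is clean, a contradiction.

We thus get a matching for each minimal light $v$-witness, and symmetrically for each minimal light $p$-witness. Up to reversal, every large separation of $\Gamma-e$ of order less than $r$ lies in one of the corresponding sets $\mathcal I$. ∎

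**Step 4: exchanges.** Suppose that $F$ has a cycle. Let $d$ be its degeneracy, that is, the largest minimum degree of a subgraph. Then
$$\text{some non-clean }e\in F\text{ has }c(e)\le8q/d.\tag{7}$$
For $d\le4$ this follows from Claim 2 and (5). For $d>4$, take a subgraph of minimum degree $d$, with $h$ vertices. By Claim 2 it has at least $dh/2-h\ge dh/4$ non-clean edges. By (5) their values $c(e)$ sum to at most $qh$. This proves (7).

The process runs in phases until $F$ is a forest. At the start of a phase, let $d_0$ be the degeneracy of $F$, and orient $F$ with all out-degrees at most $d_0$. The phase ends when the degeneracy is at most $d_0/2$. There are $O(\log n)$ phases.

Within a phase, repeatedly choose an edge $e$ as in (7), with tail $v$ and head $p$, and take the matchings of Claim 3. Perform $g=\lceil\log^2n\rceil$ independent draws of the following kind:

> Choose $y\in N_p$ uniformly and add $py$ to $R$. For each of the $c(e)$ matchings that contains a pair $(x,y)$, also add $vx$ to $R$.

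Then remove from $F$ the edge $e$ and any edges now in $R$.

If each matching was used at least once, $\Gamma$ remains linked. Otherwise we abort. The probability that this ever happens is at most $n^2\cdot2q(1-b/s)^g=o(1)$.

In one phase, the values $c(e)$ of the exchanges with a given tail sum to at most $d_0\cdot16q/d_0=16q$. By (6), each vertex is the head of fewer than $2q$ exchanges in total.

**Step 5: $R$ nearly avoids every member of $\mathcal C$.** Fix $C\in\mathcal C$. Let $\xi_i$ count, with multiplicity, the edges of $C$ added by the $i$th draw, including the draws of Step 1. Then $0\le\xi_i\le2q$.

Given the past, the mean of $\xi_i$ is at most $\deg_C(v)/s$ for an initial draw at $v$. For a draw in an exchange, it is at most $(\deg_C(p)+c(e)\deg_C(v))/s$. By Step 4 and (4), these conditional means always sum to at most
$$\mu=\frac{2|C|}{s}\bigl(W+O(gq\log n)\bigr)=O(m^2\log^5n)=o(s).$$
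Since $e^z\le1+2z$ on $[0,1]$, the process
$$\exp\Bigl(\frac1{2q}\sum_{i\le j}\bigl(\xi_i-2\,\mathbb E[\xi_i\mid\text{past}]\bigr)\Bigr)$$
is a supermartingale. Hence
$$\Pr(|R\cap C|\ge b)\le\exp\bigl((2\mu-b)/(2q)\bigr)=\exp(-\Omega(s/m)).$$
By a union bound, some run ends with $F$ a forest, $\Gamma$ linked, and $|R\cap C|<b$ for all $C\in\mathcal C$.

For this run, $G-(C\setminus(R\cup F))$ contains $\Gamma$ and has minimum degree at least $s-2W\ge t$. Each of its cuts $(A,S,B)$ gives a large separation $(A\cup S,B\cup S)$, so it is $r$-connected. Deleting the edges of $R\cap C$ lowers the connectivity by less than $b$. ∎

## 4. Proof of Theorem 1

### The upper bound

We show that $G$ has a spanning bipartite subgraph of connectivity at least $(\frac12-5\eta)s$. The upper bound follows by taking $\eta$ small and $s=\lceil k/(\frac12-5\eta)\rceil$. If this $s$ exceeds $n-1$, the bound is trivial.

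**Templates.** Fix an ordering of the lifts. For a partition $(\mathcal A,\mathcal Z,\mathcal B)$ of the lifts, the *crossing graph* consists of the edges of $\widetilde G$ between $\mathcal A$ and $\mathcal B$.

Given sets of lifts $Q_1,Q_2,P$, run the following procedure. Initially, $\mathcal A$ consists of the lifts with a neighbour in $Q_1$ and none in $Q_2$. Define $\mathcal B$ symmetrically, and let $\mathcal Z$ be the rest. While $|\mathcal Z|<s$ and the crossing graph has a vertex of degree at least $W$, take the first such vertex $u$.

- If $u\in P$, move all its neighbours in the crossing graph to $\mathcal Z$.
- Otherwise, move $u$ to $\mathcal Z$.

A *template* is an outcome with $\mathcal A,\mathcal B\neq\emptyset$ that arises from sets with
$$|Q_1|,|Q_2|\le h:=\lceil(n/b)\ln(2n)\rceil,\qquad|P|\le s/W+1.$$
By (4), the number of templates is at most
$$\exp\bigl(O(m\log^2n+(s/W)\log n)\bigr)=\exp\bigl(O(s/(m\log n))\bigr).\tag{8}$$

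**Claim 4.** Let $(A,S,B)$ be a cut of some $H_\chi$. Suppose that every lift has at least $b$ live neighbours outside $S$. Then some template has $A\subseteq\mathcal A$ and $B\subseteq\mathcal B$.

*Proof.* Choose $h$ independent uniform elements of $A\cup B$. Since $2n(1-b/n)^h<1$, some choice includes a neighbour of every lift. Let $Q_1$ and $Q_2$ be its parts in $A$ and $B$, and run the procedure with $P=A\cup B$.

Initially $A\subseteq\mathcal A$ and $B\subseteq\mathcal B$. No move affects a vertex of $A\cup B$, since there is no edge between $A$ and $B$. Each step with $u\in P$ adds at least $W$ lifts to $\mathcal Z$, so there are at most $s/W+1$ such steps. Replacing $P$ by the set of vertices $u$ used in these steps gives the same run. ∎

**The forest.** Put $K=\lceil2s/\eta\rceil$. Call a template *sparse* if $|\mathcal Z|<s$ and its crossing graph has no matching of size $K$. That crossing graph has maximum degree less than $W$, and hence at most $KW$ edges by König's theorem.

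Let $\mathcal C$ consist of the projections to $G$ of the crossing graphs of sparse templates. Let $F$ be the forest given by Lemma 5. We may assume that the double cover of $G-(C\setminus F)$ is $(s-4b)$-connected for every $C\in\mathcal C$, since otherwise Lemma 4 finishes the proof.

For a sparse template, let $\nu$ be the largest size of a matching of crossing edges that project into $F$. Then
$$|\mathcal Z|+\nu\ge s-4b.\tag{9}$$
Suppose not, and take a set $T$ of $\nu$ lifts covering all such edges. Deleting $\mathcal Z\cup T$ from the double cover of the corresponding $G-(C\setminus F)$ leaves a connected graph with no edge between $\mathcal A$ and $\mathcal B$. So, say, $\mathcal A\subseteq T$. But a lift in $\mathcal A$ has at least $s-W$ neighbours in $\mathcal A\cup\mathcal Z$. Thus $|\mathcal Z|+\nu\ge s-W>s-4b$, a contradiction.

Put $L=\lceil n/b\rceil=O(m)$. There is a set $D$ of at most $b$ vertices such that every component of $(V,F)-D$ has at most $L$ vertices. To find it, root each tree. Repeatedly take a lowest vertex whose remaining subtree has more than $L$ vertices, put it in $D$, and detach that subtree.

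The components of $(V,F)-D$, and the single vertices of $D$, are called *bags*.

**The colouring.** Independently for each bag, choose one of its two proper 2-colourings as a tree, uniformly at random. Then reverse the colour of each vertex independently with probability $\eta$. Call the result $\chi$.

An edge of $\widetilde G$ is *live* if both its ends are. We have:

- each lift is live with probability $1/2$;
- each edge of $\widetilde G$ is live with probability at least $\eta(1-\eta)\ge\eta/2$;
- each edge of $\widetilde G$ projecting into $F-D$ is live with probability at least $(1-\eta)^2/2$.

For each template, fix a family of pairwise disjoint *units*. Each unit is a lift in $\mathcal Z$ or a crossing edge.

- If $|\mathcal Z|\ge s$, take $s$ lifts of $\mathcal Z$.
- If $|\mathcal Z|<s$ and the template is not sparse, take a crossing matching of size $K$.
- If the template is sparse, take $s-6b$ units that are lifts of $\mathcal Z$ or edges projecting into $F-D$. This is possible by (9), since $D$ has at most $2b$ lifts.

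In each case there are at most $K$ units, and the expected number of live units is at least $(\frac12-4\eta)s$.

Different bags are coloured independently. If the lifts of the $j$th bag meet $c_j$ units, then $c_j\le2L$ and $\sum c_j\le2K$. By McDiarmid's inequality, the number of live units falls $\eta s$ below its mean with probability at most
$$\exp\bigl(-\eta^2s^2/(2KL)\bigr)=\exp(-\Omega(s/m)).$$
The same estimate applies to any $s$ fixed neighbours of a lift. By (8), we can therefore choose $\chi$ so that:

- every template has at least $(\frac12-5\eta)s$ live units;
- every lift has at least $(\frac12-\eta)s$ live neighbours.

Suppose that $H_\chi$ has a cut $(A,S,B)$ with $|S|<(\frac12-5\eta)s$. Claim 4 gives a template with $A\subseteq\mathcal A$ and $B\subseteq\mathcal B$. Every live unit of this template meets $S$. The units are disjoint, so $|S|\ge(\frac12-5\eta)s$, a contradiction.

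### The lower bound

Let $0<\varepsilon<1$ and $p=(2-\varepsilon)k/n$, and consider the random graph $G(n,p)$. By Chernoff bounds, with probability $1-o(1)$ every bipartition has fewer than $kn/2$ crossing edges and every degree is at least $(1-\varepsilon/2)pn$. The first property excludes a spanning bipartite $k$-connected subgraph.

Given the degree bound, a cut with $|S|\le(1-\varepsilon)pn$ and $|A|\le|B|$ has $|A|\ge\varepsilon pn/2$ and $|B|\ge\varepsilon n/2$. For $|A|=j$ there are $n^{O_\varepsilon(j)}$ such partitions, and each is a cut with probability at most $e^{-\varepsilon pnj/2}$. Since $pn=\omega(\log n)$, with probability $1-o(1)$ none is a cut.

Thus $f(k,n)\ge(1-\varepsilon)(2-\varepsilon)k$. As $\varepsilon$ is arbitrary, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Call a set $U$ of vertices of a graph $J$ *$r$-linking* if any two non-adjacent vertices of $J$ are joined by at least $r$ internally disjoint paths with interiors in $U$. This property is preserved when $U$ is enlarged. A *$p$-random* set contains each vertex independently with probability $p$.

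**Lemma 6.** For every $0<\varepsilon<1/4$ there are $c,C>0$ such that the following holds. Let $J$ be an $s$-connected graph on $N$ vertices, where $s\ge C\log N$. Suppose that either

- (a) $U$ is $p$-random, and $\theta=p^2$; or
- (b) $V(J)$ is partitioned into non-adjacent pairs, $U$ contains one independently and uniformly chosen vertex of each pair, and $\theta=1/4$.

Then $U$ is $(\theta-\varepsilon)s$-linking with probability at least $1-e^{-cs}$.

For constant $p$, part (a) gives the sharp constant in the $\Omega(p^2s)$ sampling theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [1]. The component-growth argument below is from [2].

*Proof.* We prove (a) first and then (b), by the same argument. Fix non-adjacent vertices $a,w$. Let $\beta$ be the probability that some $S\subseteq U\setminus\{a,w\}$ with $|S|<(\theta-\varepsilon)s$ separates $a$ from $w$ in $J[U\cup\{a,w\}]$. By Menger's theorem, it suffices to show that $\beta\le N^{-2}e^{-cs}$.

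Let $\delta>0$ be small in terms of $\varepsilon$, and let $C$ be large in terms of both. Put $\rho=2/(\delta\varepsilon s)$ and $\ell=\lfloor\delta/\rho\rfloor$. Independently of each other and of $U$, choose a $\delta$-random subset $Q_0$ and $\rho$-random subsets $Q_1,\dots,Q_\ell$ of $V(J)\setminus\{a,w\}$. Their union $Q$ contains each vertex independently with probability at most $2\delta$. Let
$$U_i=\{a\}\cup\bigl(U\cap(Q_0\cup\dots\cup Q_i)\bigr).$$

Let $K$ be a vertex set whose closed neighbourhood $N[K]$ in $J$ does not contain $w$. An *exit* of $K$ is either

- a vertex $x\in N[K]\setminus K$ adjacent to $w$, or
- an edge $xy$ with $x\in N[K]\setminus K$ and $y\notin N[K]\cup\{w\}$.

Every path from $K$ to $w$ has an exit in its interior, starting at its last vertex in $N[K]$.

Let $\mathcal E$ be the event that, for some $i\le\ell$, some component $K$ of $J[U_i]$ with $w\notin N[K]$ does not have $(\theta-\varepsilon/2)s$ disjoint exits contained in $U$.

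**Lower bound on $\Pr(\mathcal E)$.** Condition on a set $U$ for which a separator $S$ as above exists. With probability at least $(1-2\delta)^s$ we have $Q\cap S=\emptyset$. Condition on this too.

Let $J'$ be the component of $a$ in $J[U\cup\{a,w\}]-S$. Call the vertices of $U_0$ in $J'$ *seeds*. For a seed $u$, let $K_i(u)$ be its component in $J[U_i]$. It lies in $J'$ and has no edge to $w$. If $\mathcal E$ fails, it has at least $\varepsilon s/2$ disjoint exits in $U\setminus S$. All such exits are edges of $J'$.

Say that $u$ *grows* at step $i$ if $K_{i+1}(u)$ has more seeds than $K_i(u)$. To determine $K_0(u),\dots,K_i(u)$, we need only reveal the memberships in $Q_0,\dots,Q_i$ of the vertices of $N[K_i(u)]$. Given this information, each exit $xy$ in $J'$ has $x\in Q_{i+1}$ and $y\in U_0$ with probability at least $\rho\delta$, independently over disjoint exits. So if there are $\varepsilon s/2$ disjoint exits in $J'$, then $u$ grows with probability at least $1-e^{-1}>1/2$.

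Hence the probability that $\mathcal E$ fails and some seed grows at most $\log N$ times is at most
$$N\Pr\bigl(\mathrm{Bin}(\ell,1/2)\le\log N\bigr)\le1/2.$$

However, such a seed always exists. Start from $K_\ell(a)$ and go backwards in time. At each step, pass to a component inside the current one that has the least positive number of seeds. For a seed $u$ in the last component chosen, every growth step at least doubles the number of seeds.

Undoing the conditioning, we obtain
$$\Pr(\mathcal E)\ge\tfrac12\beta(1-2\delta)^s.\tag{10}$$

**Upper bound in case (a).** Fix $i$ and condition on $U_i$. Vertices still lie in $U$ independently, each with probability at least $p(1-2\delta)$. By Menger's theorem, each component $K$ with $w\notin N[K]$ has $s$ disjoint exits. Each lies in $U$ with probability at least $\theta-4\delta\ge\theta-\varepsilon/4$. Therefore $\Pr(\mathcal E)\le N^2e^{-\varepsilon^2s/8}$.

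**Upper bound in case (b).** Let $\widehat Q$ be the union of the pairs meeting $Q$. If $4\delta\le(\varepsilon/4)^2$, then $\widehat Q$ can be coupled inside an $(\varepsilon/4)$-random set. Apply (a) with $p=1-\varepsilon/4$ and error $\varepsilon/2$. The complement of $\widehat Q$ is then $(1-\varepsilon)s$-linking except with probability $e^{-c_1s}$, where $c_1>0$ does not depend on $\delta$.

Condition on sets $Q_i$ for which this holds, and on $U\cap\widehat Q$. This determines all the $U_i$. Each component $K$ with $w\notin N[K]$ has $\lceil(1-\varepsilon)s\rceil$ disjoint exits outside $\widehat Q$, and each lies in $U$ with probability at least $1/4$. The number that do so depends on at most $2s$ independent choices, each affecting at most two exits. McDiarmid's inequality gives
$$\Pr(\mathcal E)\le e^{-c_1s}+N^2e^{-\varepsilon^2s/64}.$$

In either case $\Pr(\mathcal E)\le2N^2e^{-c_0s}$, where $c_0>0$ does not depend on $\delta$. Choose $\delta$ with $1-2\delta\ge e^{-c_0/2}$. Then (10) gives $\beta\le4N^2e^{-c_0s/2}$. For large $C$, this is at most $N^{-2}e^{-c_0s/4}$. ∎

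To prove Theorem 2, let $G$ be $s$-connected on $n$ vertices, with $s\ge(4+\varepsilon)k$ and $s\ge C'\log n$ for a large $C'=C'(\varepsilon)$. If $\widetilde G$ is not $s$-connected, apply Lemma 4. Otherwise apply Lemma 6(b) to $\widetilde G$, pairing the two lifts of each vertex, with error $\frac14-\frac1{4+\varepsilon}$. This gives a colouring whose live lifts are $k$-linking, so $H_\chi$ is $k$-connected. ∎

## 6. Proof of Theorem 3

**Construction.** Put $N=\lfloor(k-5)/2\rfloor$. A *block* is a complete bipartite graph with sides labelled 0 and 1, each of size at least $3k$. A *cell* consists of $N$ disjoint blocks. Arrange $2^k$ disjoint cells in a row, and add the following pairwise disjoint *link edges*.

- Between any two blocks of a cell, add two edges joining their 0-sides, and one edge joining the 0-side of one to the 1-side of the other.
- For each $i$, add three edges joining the 0-sides of the $i$th blocks of any two consecutive cells.

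Add a set $T$ of $k-1$ new vertices. Group the cells into $2^{k-1}$ consecutive pairs, indexed by the maps $\pi:T\to\{0,1\}$. In both cells indexed by $\pi$, join each $h\in T$ to all of side $\pi(h)$ of every block.

With sides of size exactly $3k$ there are at most $3k^22^k$ vertices. Enlarge one block to obtain a graph $G$ on exactly $n$ vertices.

**Connectivity.** Put $d=3(N-1)$, and delete fewer than $k-1+d<3k$ vertices. Every block stays connected and keeps vertices on both sides. If a vertex of $T$ survives, the remaining graph is connected.

Otherwise, fewer than $d$ link edges were destroyed. The link edges form a $d$-edge-connected multigraph on the blocks, so again the remaining graph is connected. Hence $G$ has connectivity at least $k-1+d\ge\frac52k-13$.

**No spanning bipartite $k$-connected subgraph.** Suppose that $H_\chi$ is $k$-connected. Consider either cell indexed by $\pi=1-\chi|_T$. Call a vertex of this cell *wrong* if its colour differs from the label of its side. In $H_\chi$, a wrong vertex has no neighbour in $T$, and all its neighbours in its own block are wrong.

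Suppose that exactly $x\ge1$ blocks of the cell contain wrong vertices. Count the incidences between these wrong vertices and bichromatic link edges.

A bichromatic link edge between 0-sides of the cell has exactly one wrong end. A bichromatic link edge between a 0-side and a 1-side has none or two. So two blocks contribute at most 4 if both contain wrong vertices, and at most 2 if only one does. Each block has at most 6 link edges to other cells. The total is at most
$$4\binom x2+2x(N-x)+6x=(2N+4)x<kx.$$
Thus the wrong vertices of some block form a nonempty set with fewer than $k$ outside neighbours in $H_\chi$. This contradicts $k$-connectivity.

Hence neither cell indexed by $\pi$ has a wrong vertex. All link edges between these two cells are then monochromatic. So $T$, which has size $k-1$, disconnects $H_\chi$, a contradiction. ∎
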